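\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\HdR}{H_{\rm dR}}
\newcommand{\Top}{\mathsf{T_{op}}}
\newcommand{\Sop}{\mathsf{S_{op}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Gauss-Manin connection in disguise:\\ A short derivation of the open modular vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Espreafico parametrized mirror quintics equipped with the two Deligne conics and a frame of their relative de Rham cohomology, and computed the modular vector field of this family. His proof uses computer algebra and quotes H.~Movasati's vector field for the closed case, itself found by computer. We prove both results by hand, without assuming the closed case. Homogeneity gives two components of the vector field, the other seven are read off from the Picard-Fuchs equation, and the remaining conditions follow from the constancy of the intersection matrix.
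\end{abstract}

\section{Introduction}

Mirror symmetry turns the counting of curves on one Calabi-Yau threefold into a question about periods on another. Its first success was the prediction in~\cite{CdOGP} of the numbers of rational curves on the quintic, obtained from the Yukawa coupling of the mirror quintic. Walcher~\cite{Wal} found an analogue for disks with boundary on the real quintic, which was proved in~\cite{PSW}. Morrison and Walcher~\cite{MW} showed that the relevant period is an integral over a chain joining two homologous rational curves $C_\pm$, the Deligne conics.

Movasati's program \emph{Gauss-Manin connection in disguise} treats such generating functions as generalized quasi-modular forms. One enlarges the moduli space by a choice of frame in cohomology and looks for a vector field along which the connection takes a prescribed simple form. For elliptic curves this gives Ramanujan's equations. The mirror quintic was treated in~\cite{Mov}. Espreafico~\cite{Esp} extended the construction to cohomology relative to the conics, with its Hodge filtration $F$ and weight filtration $W$. Our purpose is to give a short proof of his two main theorems.

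\begin{definition}[\cite{Esp}]\label{def}
A relatively enhanced mirror quintic consists of a mirror quintic $X$, its conics $C_\pm$, and a basis $\alpha_0,\dots,\alpha_4$ of $\HdR^3(X,C_+\cup C_-)$ such that:
\begin{enumerate}
\item[(i)] $\alpha_0\in W_2$, $\alpha_0\in F^1\setminus F^2$ and $\int_{\delta_0}\alpha_0=1$, where $\delta_0$ is a chain joining the conics;
\item[(ii)] $\alpha_i\in F^{4-i}\setminus F^{5-i}$ and $\alpha_i\in W_3\setminus W_2$ for $i>0$;
\item[(iii)] $\pair{\alpha_1}{\alpha_4}=\pair{\alpha_2}{\alpha_3}=1$, and $\pair{\alpha_i}{\alpha_j}=0$ for all other $i<j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{moduli}
Relatively enhanced mirror quintics are parametrized by
\[
\Top=\operatorname{Spec}\mathbb C\Big[s_0,\dots,s_8,\frac1{s_0s_4s_5(s_0^{10}-s_4^{10})}\Big].
\]
\end{theorem}

The parametrization, given in Section~\ref{proof1}, is that of~\cite{Esp}. Throughout the paper $t=s_0^2$ and $u=s_4^{10}$, and $\kappa$ is the constant in the inhomogeneous Picard-Fuchs equation~\eqref{PF}.

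\begin{theorem}\label{field}
There is a unique vector field $\mathsf R$ on $\Top$ for which the Gauss-Manin connection satisfies
\begin{equation}\label{goal}
\nabla_{\mathsf R}
\begin{bmatrix}\alpha_0\\ \alpha_1\\ \alpha_2\\ \alpha_3\\ \alpha_4\end{bmatrix}
=\begin{bmatrix}
0&0&0&0&0\\ 0&0&1&0&0\\ \mathsf F&0&0&\mathsf Y&0\\ 0&0&0&0&-1\\ 0&0&0&0&0
\end{bmatrix}
\begin{bmatrix}\alpha_0\\ \alpha_1\\ \alpha_2\\ \alpha_3\\ \alpha_4\end{bmatrix}
\end{equation}
with regular functions $\mathsf Y$ and $\mathsf F$. These functions are
\[
\mathsf Y=\frac{5^8(u-t^5)^2}{s_5^3},\qquad \mathsf F=-s_7\mathsf Y,
\]
and the components $\dot s_i=\mathsf R(s_i)$ are
\begin{equation}\label{R}
\begin{aligned}
\dot s_0&=(6\cdot5^4t^5+ts_3-5^4u)/(2s_0s_5),\\
\dot s_1&=(-5^8t^6+5^5t^4s_1+5^8tu+s_1s_3)/s_5,\\
\dot s_2&=(-3\cdot5^9t^7-5^4t^5s_1+2\cdot5^5t^4s_2+3\cdot5^9t^2u+5^4us_1+2s_2s_3)/s_5,\\
\dot s_3&=(-5^{10}t^8-5^4t^5s_2+3\cdot5^5t^4s_3+5^{10}t^3u+5^4us_2+3s_3^2)/s_5,\\
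\dot s_4&=s_4(5^5t^4+s_3)/(2s_5),\\
\dot s_5&=(-5^4t^5s_6+3\cdot5^5t^4s_5+2s_3s_5+5^4us_6)/s_5,\\
\dot s_6&=(3\cdot5^5t^4s_6-5^5t^3s_5-2s_2s_5+3s_3s_6)/s_5,\\
\dot s_7&=-s_8,\\
\dot s_8&=5^{12}\kappa\,(t^5-u)(s_4/s_0)^5/s_5.
\end{aligned}
\end{equation}
\end{theorem}

In the normalization of~\cite{Esp} one has $\kappa=\pm\frac{15}{8}\cdot\frac1{25\sqrt5}$, according to the orientation of $\delta_0$ (see Section~\ref{GM}). The formula for $\dot s_8$ in~\cite{Esp} has the minus sign, and its restatement in~\cite[Section~2.4]{Esp2} has the plus sign. The monomial $t^3u=s_0^6s_4^{10}$ in $\dot s_3$ is misprinted as $s_0^3s_4^{10}$ in~\cite{Esp} and appears correctly in~\cite{Esp2}.

The proof of Theorem~\ref{field} in~\cite{Esp} obtains the connection matrix, a $5\times5$ matrix of one-forms in nine variables, by two gauge transformations. It then substitutes the closed vector field of~\cite[Theorem~3]{Mov}, which was found by computer from a matrix too large to print. For absolute cohomology there are also general existence theorems, proved through matrix equations in~\cite{Nik,MN} and through special geometry in~\cite{AMSY}.

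We never compute the connection matrix. The condition $\nabla_{\mathsf R}\alpha_1=\alpha_2$ alone forces the two-term rule
\[
\nabla_{\mathsf R}\,\omega_i=i\,a\,\omega_i+b\,\omega_{i+1},
\]
where the $\omega_i$ are the successive derivatives of the holomorphic form and $\alpha_2=a\omega_1+b\omega_2$. With this rule, each remaining component of $\mathsf R$ is given by one coefficient of $\nabla_{\mathsf R}\alpha_3$ or $\nabla_{\mathsf R}\alpha_4$, and there is no system to solve. Apart from standard Hodge theory and the construction of the family, we quote only the Picard-Fuchs equation~\eqref{PF} and the Yukawa coupling~\eqref{Yuk}. Both are also inputs of~\cite{Esp}. Working modulo $\alpha_0$, the same argument gives Movasati's vector field.

Several ingredients come from earlier work. The coordinates are those of~\cite{Mov,Esp}. Following a suggestion of Zagier, Movasati observed that the closed system becomes shorter when the dependent entries of the base change are kept as variables~\cite[Introduction]{Mov}, and our proof arrives directly at such a form. The self-duality of the Picard-Fuchs operator and the compatibility of the connection with the pairing are used in~\cite{Nik,MN}. See also~\cite{Fon} for symplectic frames on abelian varieties. Our contribution is the use of the two-term rule, which makes the computation short enough to give in full.

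Section~\ref{prelim} sets up the objects and establishes the identities we need. Section~\ref{proofs} proves the two theorems. Section~\ref{periods}, on which the proofs do not depend, expresses $\mathsf Y$ and $\mathsf F$ in terms of periods.

\section{Preliminaries}\label{prelim}

\subsection{The case of Elliptic Curves}

We first illustrate the method on the cubics $ux_0^3+x_1^3+x_2^3=3tx_0x_1x_2$. Nothing in this subsection is used later. Let $\omega_1$ be the residue form, $\omega_2=\omega_1'$ its derivative in $t$, and $b=t^3-u$. Then $(b\omega_2)'=-t\omega_1$, and $\pair{\omega_1}{b\omega_2}$ is a nonzero constant~\cite[Section~4]{MN}. For the frames $\alpha_1=\omega_1$, $\alpha_2=a\omega_1+b\omega_2$ we seek a vector field in $(t,u,a)$ with $\dot\alpha_1=\alpha_2$ and $\dot\alpha_2=0$.

The Euler field $E=t\partial_t+3u\partial_u$ multiplies $\omega_i$ by $-i$. The first condition therefore says that the $(t,u)$-part of the vector field is $b\partial_t-aE$. The coefficient of $\omega_1$ in $\dot\alpha_2$ is then $\dot a+a^2-tb$. The coefficient of $\omega_2$ vanishes automatically, because $\pair{\alpha_1}{\dot\alpha_2}=-\pair{\alpha_2}{\alpha_2}=0$. We obtain the Ramanujan-type system
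\[
\dot t=b-at,\qquad \dot u=-3au,\qquad \dot a=tb-a^2 .
\]

\subsection{Mirror Quintic and Deligne Conics}\label{family}

Let $\Sop=\{(s_0,s_4)\in\mathbb C^2: s_0s_4(t^5-u)\neq0\}$ and
\[
f=-ux_0^5-x_1^5-x_2^5-x_3^5-x_4^5+5t\,x_0x_1x_2x_3x_4 .
\]
The mirror quintic $X=X_{s_0,s_4}$ is the Calabi-Yau resolution of the quotient of $\{f=0\}\subset\mathbb P^4$ by the diagonal matrices of determinant one whose entries are fifth roots of unity. All four Hodge numbers of $H^3(X)$ equal $1$. The equations
\[
s_4^2x_0+x_1=0,\qquad x_2+x_3=0,\qquad s_4x_4^2\pm\sqrt5\,s_0x_1x_3=0
\]
induce the two homologous rational curves $C_\pm\subset X$ (see~\cite{MW}). We write $C=C_+\cup C_-$. The usual family, with parameter $\psi=t$, is the slice $s_4=1$. In the chart $x_0=1$ the holomorphic three-form is
\[
\omega_1=\frac{dx_1\wedge dx_2\wedge dx_3\wedge dx_4}{df}.
\]

For $r\in\mathbb C^*$, multiply $s_0,s_4$ by $r$ and $x_1,\dots,x_4$ by $r^2$. This preserves the conics, multiplies $f$ by $r^{10}$, and multiplies the numerator of $\omega_1$ by $r^8$. It thus gives an isomorphism
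\begin{equation}\label{scale}
\phi_r:(X_{s_0,s_4},C_\pm)\longrightarrow(X_{rs_0,rs_4},C_\pm),\qquad \phi_r^*\omega_1=r^{-2}\omega_1 .
\end{equation}

\subsection{Mixed Hodge Structure on the Relative Cohomology}\label{MHS}

Put $H=\HdR^3(X,C)$. We use the following standard facts (see~\cite{PS}). The sequence
\[
\HdR^2(X)\to \HdR^2(C)\to H\to \HdR^3(X)\to0
\]
is an exact sequence of mixed Hodge structures. The Gauss-Manin connection on $H$ satisfies $d\int_\delta\xi=\int_\delta\nabla\xi$ for flat relative cycles $\delta$, and it maps $F^k$ to $F^{k-1}$. The intersection form $(2\pi i)^{-3}\int_X\xi\wedge\zeta$, pulled back to $H$, is alternating and flat, and $\pair{F^j}{F^k}=0$ for $j+k\geq4$.

Integration over $C_+$ and $C_-$ identifies $\HdR^2(C)$, which has type $(1,1)$, with $\mathbb C^2$. The image of $\HdR^2(X)$ is the diagonal, since the curves are homologous and have positive degree. Hence $W_3=H$, and $W_2=\ker(H\to\HdR^3(X))$ is a line of type $(1,1)$. It follows that
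\begin{equation}\label{dims}
\dim F^3=1,\qquad \dim F^2=2,\qquad \dim F^1=4,\qquad \dim F^0=5 .
\end{equation}
The line $W_2$ has a unique generator $\omega_0$ with $\int_{\delta_0}\omega_0=1$. Its periods over absolute cycles vanish, so $\nabla\omega_0=0$. Also $\pair{\omega_0}{\cdot}=0$. A class in $H$ is determined by its periods over absolute cycles and over $\delta_0$.

\subsection{Relative Gauss-Manin Connection}\label{GM}

The tangent bundle of $\Sop$ has the basis
\[
\partial=\frac{\partial}{\partial t}=\frac1{2s_0}\frac{\partial}{\partial s_0},\qquad
E=\frac12\Big(s_0\frac{\partial}{\partial s_0}+s_4\frac{\partial}{\partial s_4}\Big).
\]
A prime denotes $\partial$ or $\nabla_\partial$. The form $\omega_1$ restricts to zero on $C$, so it defines a class in $F^3H$. For $i\geq1$ we put $\omega_{i+1}=\omega_i'$, the derivative being taken in $H$. Then $\omega_i\in F^{4-i}$.

By~\eqref{scale}, the periods of $\eta=t\omega_1$ depend only on $s_4/s_0$. Set
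\[
z=\frac u{t^5},\qquad \theta=z\frac d{dz},\qquad
L=\theta^4-z\prod_{k=1}^4\Big(\theta+\frac k5\Big),\qquad \Delta=5^4(u-t^5).
\]
We can now state the two results that we quote. The first is the Picard-Fuchs equation, from~\cite{CdOGP} for absolute cycles $\delta$ and from~\cite[Section~4]{MW} for $\delta_0$. For a constant $\kappa\neq0$,
\begin{equation}\label{PF}
L\int_\delta\eta=0,\qquad L\int_{\delta_0}\eta=p,\qquad\text{where } p=\kappa\sqrt z=\kappa\,(s_4/s_0)^5 .
\end{equation}
The second is the Yukawa coupling of~\cite{CdOGP}, in the normalization of~\cite[Section~2.3]{Mov}:
\begin{equation}\label{Yuk}
\pair{\omega_1}{\omega_4}=1/\Delta .
\end{equation}

Authors differ by a constant factor in the normalization of the relative period. Multiplying $\int_{\delta_0}$ by a constant divides $\omega_0$ by that constant and multiplies $\kappa$ by it. The convention of~\cite{Esp} is $p=\frac{15}8\sqrt{5^{-5}z}$, which gives the values of $\kappa$ stated in the introduction. The proofs of the theorems do not depend on this value.

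\begin{proposition}\label{conn}
In $H$ we have $\nabla_E\,\omega_i=-i\,\omega_i$ and
\begin{equation}\label{omega5}
\Delta\,\omega_5=5^4\big(t\omega_1+15t^2\omega_2+25t^3\omega_3+10t^4\omega_4\big)-5^8p\,\omega_0 .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{scale}, the periods of $\omega_1$ are homogeneous of degree $-2$ in $(s_0,s_4)$. Each application of $\partial$ lowers the degree by $2$, which gives the first claim.

Comparing periods, \eqref{PF} says that $L(t\omega_1)=p\,\omega_0$. Put $\vartheta=t\partial$, which acts on functions of $z$ as $-5\theta$. Since $\vartheta\circ t=t(\vartheta+1)$ and $\vartheta(\vartheta-1)\cdots(\vartheta-k+1)=t^k\partial^k$, we get
\[
5^4L\circ t=t(\vartheta+1)^4-u\partial^4=(t^5-u)\partial^4+10t^4\partial^3+25t^3\partial^2+15t^2\partial+t .
\]
Applying this operator to $\omega_1$ gives~\eqref{omega5}.
\end{proof}

The intersection form is simplest when $\omega_4$ is replaced by
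\[
\beta=\Delta\,\omega_4-5^5t^4\omega_3-5^5t^3\omega_2 .
\]
This is the classical third quasi-derivative of a self-adjoint equation of order four.

\begin{proposition}\label{pairing}
We have
\[
\pair{\omega_1}{\beta}=1,\qquad \pair{\omega_2}{\omega_3}=-1/\Delta,
\]
\[
\pair{\omega_1}{\omega_2}=\pair{\omega_1}{\omega_3}=\pair{\omega_2}{\beta}=\pair{\omega_3}{\beta}=0 .
\]
The classes $\omega_0,\dots,\omega_4$ form a basis of $H$. The space $F^3$ is spanned by $\omega_1$, the space $F^2$ by $\omega_1,\omega_2$, and the space $F^1$ by $\omega_0,\dots,\omega_3$.
\end{proposition}

\begin{proof}
Since $\pair{F^3}{F^1}=0$, we have $\pair{\omega_1}{\omega_2}=\pair{\omega_1}{\omega_3}=0$, and so $\pair{\omega_1}{\beta}=1$ by~\eqref{Yuk}. Differentiating $\pair{\omega_1}{\omega_3}=0$ gives $\pair{\omega_2}{\omega_3}=-1/\Delta$. As $\Delta'=-5^5t^4$, equation~\eqref{omega5} reads
\[
\beta'=5^4t\,\omega_1-5^8p\,\omega_0 .
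\]
Thus $\beta'$ is orthogonal to $\omega_1$ and $\omega_2$. Differentiating $\pair{\omega_1}{\beta}=1$ once gives $\pair{\omega_2}{\beta}=0$, and differentiating again gives $\pair{\omega_3}{\beta}=0$.

The Gram matrix of $\omega_1,\omega_2,\omega_3,\beta$ is invertible, so these classes are independent modulo $\omega_0$. The remaining claims follow from~\eqref{dims}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{moduli}}\label{proof1}

\begin{proof}
In a relatively enhanced mirror quintic, $\alpha_1$ is a nonzero multiple of $\omega_1$. After an isomorphism~\eqref{scale} we may assume $\alpha_1=\omega_1$. By Proposition~\ref{pairing}, the bases with $\alpha_1=\omega_1$ that satisfy (i) and (ii) of Definition~\ref{def} are exactly
\begin{equation}\label{frame}
\begin{aligned}
\alpha_0&=\omega_0,\qquad \alpha_1=\omega_1,\qquad \alpha_2=a\omega_1+b\omega_2,\\
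\alpha_3&=s_7\omega_0+c\,\omega_1+s_6\omega_2+s_5\omega_3,\\
\alpha_4&=s_8\omega_0+s_1\omega_1+s_2\omega_2+s_3\omega_3+e\,\omega_4,
\end{aligned}
\end{equation}
with $b\,s_5\,e\neq0$. In (iii), the conditions on $\alpha_0$, on $\pair{\alpha_1}{\alpha_2}$ and on $\pair{\alpha_1}{\alpha_3}$ hold automatically. The condition $\pair{\alpha_1}{\alpha_4}=1$ means $e=\Delta$, that is,
\[
\alpha_4=\beta+s_8\omega_0+s_1\omega_1+(s_2+5^5t^3)\omega_2+(s_3+5^5t^4)\omega_3 .
\]
The three remaining products are then
\begin{gather*}
\pair{\alpha_2}{\alpha_3}=-\frac{bs_5}\Delta,\qquad
\pair{\alpha_2}{\alpha_4}=a-\frac{b(s_3+5^5t^4)}\Delta,\\
\pair{\alpha_3}{\alpha_4}=c-\frac{s_6(s_3+5^5t^4)-s_5(s_2+5^5t^3)}\Delta .
\end{gather*}
They equal $1,0,0$ if and only if
\begin{equation}\label{abc}
b=-\frac\Delta{s_5},\qquad a=-\frac{s_3+5^5t^4}{s_5},\qquad bc=as_6+s_2+5^5t^3 .
\end{equation}
So, over each point of $\Sop$, the enhancements with $\alpha_1=\omega_1$ correspond bijectively to the tuples $(s_1,s_2,s_3,s_5,s_6,s_7,s_8)$ with $s_5\neq0$. The coefficients $a,b,c,e$ are regular functions on $\Top$.
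\end{proof}

\begin{remark}
As in~\cite{Esp}, the parameters record the choice of the roots $s_0$ and $s_4$ of $t$ and $u$. Distinct points of $\Top$ can therefore give isomorphic objects. This happens, for example, when $s_0$ and $s_4$ both change sign.
\end{remark}

\subsection{Proof of Theorem~\ref{field}}\label{proof2}

\begin{proof}
Let $\mathsf R$ be a vector field on $\Top$, and let a dot denote $\mathsf R$ on functions and $\nabla_{\mathsf R}$ on classes. The equation $\dot\alpha_0=0$ always holds.

\medskip\noindent\emph{Step 1: the components $\dot s_0$ and $\dot s_4$.}
Write the $(s_0,s_4)$-part of $\mathsf R$ as $\mu\partial-\lambda E$. The $\omega_i$ are pulled back from $\Sop$, so Proposition~\ref{conn} gives $\dot\omega_i=i\lambda\omega_i+\mu\omega_{i+1}$ for $i\geq1$. Hence $\dot\alpha_1=\alpha_2$ holds if and only if $(\lambda,\mu)=(a,b)$, that is,
\begin{equation}\label{base}
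\dot s_0=\frac{b-at}{2s_0},\qquad \dot s_4=-\frac{as_4}2 .
\end{equation}
We assume this from now on. Then
\begin{equation}\label{rule}
\dot\omega_i=i\,a\,\omega_i+b\,\omega_{i+1}\qquad(i\geq1).
\end{equation}

\medskip\noindent\emph{Step 2: the other components, and uniqueness.}
Differentiate $\alpha_3$ and $\alpha_4$ in~\eqref{frame} by the rule~\eqref{rule}, and use~\eqref{omega5} for the term $b\Delta\omega_5$. The coefficients in the basis $\omega$ are as follows, where a star marks an entry that we do not need.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 &\dot\alpha_3+\alpha_4&\dot\alpha_4\\ \hline
\omega_0&\dot s_7+s_8&\dot s_8-5^8pb\\
\omega_1&*&\dot s_1+as_1+5^4tb\\
\omega_2&\dot s_6+2as_6+bc+s_2&\dot s_2+2as_2+bs_1+3\cdot5^5t^2b\\
\omega_3&\dot s_5+3as_5+bs_6+s_3&\dot s_3+3as_3+bs_2+5^6t^3b\\
\omega_4&bs_5+\Delta=0&*
\end{array}
\]
Condition~\eqref{goal} requires both columns to vanish. With $bc$ taken from~\eqref{abc}, the seven displayed entries that contain a derivative vanish if and only if
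\begin{equation}\label{fibre}
\begin{aligned}
\dot s_1&=-as_1-5^4tb, &\qquad \dot s_5&=-3as_5-bs_6-s_3,\\
\dot s_2&=-2as_2-b(s_1+3\cdot5^5t^2), & \dot s_6&=-3as_6-2s_2-5^5t^3,\\
\dot s_3&=-3as_3-b(s_2+5^6t^3), & \dot s_7&=-s_8,\qquad \dot s_8=5^8pb .
\end{aligned}
\end{equation}
This proves uniqueness. Inserting $a=-(s_3+5^5t^4)/s_5$ and $b=5^4(t^5-u)/s_5$ in~\eqref{base} and~\eqref{fibre} gives~\eqref{R}.

\medskip\noindent\emph{Step 3: existence.}
Define the regular vector field $\mathsf R$ by~\eqref{base} and~\eqref{fibre}. By Steps 1 and 2,
\[
\dot\alpha_1=\alpha_2,\qquad \dot\alpha_3=-\alpha_4+h\,\alpha_1,\qquad \dot\alpha_4=g\,\omega_4,
\]
where $h$ and $g$ are the starred entries. The products $\pair{\alpha_i}{\alpha_j}$ are constant, and the pairing is flat and alternating. Therefore
\begin{equation}\label{sym}
\pair{\dot\alpha_i}{\alpha_j}=\pair{\dot\alpha_j}{\alpha_i}\qquad\text{for all } i,j .
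\end{equation}
For $(i,j)=(4,1)$ this reads $-g/\Delta=\pair{\alpha_2}{\alpha_4}=0$, so $\dot\alpha_4=0$. For $(i,j)=(3,4)$ it then reads $h=0$, so $\dot\alpha_3=-\alpha_4$.

Now $\dot\alpha_1$, $\dot\alpha_3$ and $\dot\alpha_4$ are all orthogonal to $\alpha_2$. By~\eqref{sym}, $\dot\alpha_2$ is orthogonal to $\alpha_1$, $\alpha_3$ and $\alpha_4$. Hence
\[
\dot\alpha_2=\mathsf F\alpha_0+\mathsf Y\alpha_3
\]
for some functions $\mathsf F$ and $\mathsf Y$, which proves~\eqref{goal}. By~\eqref{rule}, the coefficients of $\omega_3$ and $\omega_0$ in $\dot\alpha_2$ are $b^2$ and $0$. Thus $s_5\mathsf Y=b^2$ and $\mathsf F+s_7\mathsf Y=0$. So $\mathsf Y=\Delta^2/s_5^3$ and $\mathsf F=-s_7\mathsf Y$ are the regular functions in the statement.
\end{proof}

\section{Relationship with Periods}\label{periods}

In~\cite[Section~4]{Esp}, following~\cite{Mov}, solutions of $\mathsf R$ are found by bringing the period matrix to a normal form under a group action. They can also be written down directly, using the familiar frame attached to a flat coordinate. The reason is that Steps 1 and 2 apply to a single tangent vector and use only the equations
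\begin{equation}\label{three}
\dot\alpha_1=\alpha_2,\qquad \dot\alpha_3=-\alpha_4,\qquad \dot\alpha_4=0 .
\end{equation}
Any curve in $\Top$ along which~\eqref{three} holds is therefore an integral curve of $\mathsf R$. In this section cycles have complex coefficients, and $\delta_0$ may be changed by any absolute cycle.

\begin{proposition}\label{solution}
Let $\delta_1,\delta_2$ be flat absolute cycles with $\delta_1\cdot\delta_2=0$. Put $\varpi=\int_{\delta_2}\eta$ and $\tau=\varpi^{-1}\int_{\delta_1}\eta$. Over a disk on which $\varpi\neq0$ and $\tau$ is a coordinate, $\mathsf R$ has an integral curve with time $\tau$ along which $t=\varpi$, $u=z\varpi^5$ and
\[
\mathsf Y=\frac{-1}{5^7(1-z)\,\varpi^2\,(\theta\tau)^3},\qquad
\mathsf F=\frac{d^2}{d\tau^2}\Big(\frac1\varpi\int_{\delta_0}\eta\Big).
\]
\end{proposition}

\begin{proof}
Use~\eqref{scale} to arrange $t=\varpi$, so that $\omega_1=\eta/\varpi$. By Poincar\'e duality there are flat classes $\gamma_1,\gamma_2$ in $H$ with $\pair{\cdot}{\gamma_j}=\int_{\delta_j}$ and $\int_{\delta_0}\gamma_j=0$. They satisfy $\pair{\gamma_1}{\gamma_2}=0$. With a dot for $d/d\tau$, set
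\[
\alpha_0=\omega_0,\quad \alpha_1=\eta/\varpi,\quad \alpha_2=\dot\alpha_1,\quad \alpha_3=\gamma_1-\tau\gamma_2,\quad \alpha_4=\gamma_2 .
\]
The periods of $\alpha_1\in F^3$ and $\alpha_2\in F^2$ over $(\delta_1,\delta_2)$ are $(\tau,1)$ and $(1,0)$. This gives (iii) of Definition~\ref{def}. Condition (ii) follows, because $F^1$ is the orthogonal complement of $\alpha_1$. Equations~\eqref{three} hold by construction, so we have an integral curve.

Integrating $\ddot\alpha_1=\mathsf F\alpha_0+\mathsf Y\alpha_3$ over $\delta_0$ gives the formula for $\mathsf F$. Pairing the same equation with $\alpha_2$ gives
\[
\mathsf Y=\pair{\dot\alpha_1}{\ddot\alpha_1}=\frac{\pair{\theta\eta}{\theta^2\eta}}{\varpi^2(\theta\tau)^3}.
\]
Finally, $\pair{\theta\eta}{\theta^2\eta}=-5^{-3}t^5\pair{\omega_2}{\omega_3}=-5^{-7}(1-z)^{-1}$ by Proposition~\ref{pairing}.
\end{proof}

To recover the enumerative series, put $x=5^{-5}z$ and normalize $p=\frac{15}8\sqrt x$. Let $\psi_0=1+O(x)$ and $\psi_1=\psi_0\log x+O(x)$ be the first two Frobenius solutions of $L\psi=0$, and let $q=e^{\psi_1/\psi_0}$. The series
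\[
\varphi=2\sum_{m\ {\rm odd}}\frac{(5m)!!}{(m!!)^5}\,x^{m/2}
\]
solves $L\varphi=p$. Since $\omega_1,\dots,\omega_4$ give a basis of $\HdR^3(X)$, every solution of $L\psi=0$ is a period of $\eta$. We may thus choose $\delta_0,\delta_1,\delta_2$ with periods $\varphi$, $\psi_1/25$ and $\psi_0/5$. The logarithm $N$ of the monodromy of $H_3(X)$ at $z=0$ is skew for the intersection form and satisfies $N^4=0$. As $\delta_1$ and $\delta_2$ lie in the image of $N^2$, we have $\delta_1\cdot\delta_2=0$. Now $d/d\tau=5q\,d/dq$, and Proposition~\ref{solution} yields
\[
-5^3\,\mathsf Y=\frac5{(1-z)\,\psi_0^2\,(\theta\log q)^3},\qquad
\frac4{5^3}\,\mathsf F=\Big(2q\frac d{dq}\Big)^2\frac{\varphi}{\psi_0}.
\]
These are the series $5+2875q+\cdots$ and $30q^{1/2}+13800q^{3/2}+\cdots$. By the mirror theorems of~\cite{Giv} and~\cite{PSW}, they generate the virtual counts of rational curves and of disks on the quintic.

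\begin{thebibliography}{CdOGP91}

\bibitem[AMSY16]{AMSY}
M.~Alim, H.~Movasati, E.~Scheidegger and S.-T.~Yau.
Gauss-Manin connection in disguise: Calabi-Yau threefolds.
\emph{Commun. Math. Phys.}, 344(3):889--914, 2016.

\bibitem[CdOGP91]{CdOGP}
P.~Candelas, X.~C.~de la Ossa, P.~S.~Green and L.~Parkes.
A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory.
\emph{Nuclear Physics B}, 359(1):21--74, 1991.

\bibitem[Esp22]{Esp}
F.~Espreafico.
Gauss-Manin connection in disguise: Open Gromov-Witten invariants.
arXiv:2205.08302.

\bibitem[Esp26]{Esp2}
F.~Espreafico.
Gauss-Manin connection in disguise: Holomorphic anomaly equations and higher genus real Gromov-Witten invariants.
arXiv:2610.14189.

\bibitem[Fon16]{Fon}
T.~J.~Fonseca.
Higher Ramanujan equations I: moduli stacks of abelian varieties and higher Ramanujan vector fields.
arXiv:1612.05081.

\bibitem[Giv96]{Giv}
A.~Givental.
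Equivariant Gromov-Witten invariants.
\emph{Internat. Math. Res. Notices}, 1996(13):613--663.

\bibitem[MN21]{MN}
H.~Movasati and Y.~Nikdelan.
Gauss-Manin connection in disguise: Dwork family.
\emph{J. Differential Geom.}, 119(1), 2021. arXiv:1603.09411.

\bibitem[Mov15]{Mov}
H.~Movasati.
Modular-type functions attached to mirror quintic Calabi-Yau varieties.
\emph{Math. Z.}, 281(3--4):907--929, 2015.

\bibitem[MW09]{MW}
D.~R.~Morrison and J.~Walcher.
D-branes and normal functions.
\emph{Adv. Theor. Math. Phys.}, 13(2):553--598, 2009.

\bibitem[Nik14]{Nik}
Y.~Nikdelan.
Darboux-Halphen-Ramanujan vector field on a moduli of Calabi-Yau manifolds.
arXiv:1410.0910.

\bibitem[PS08]{PS}
C.~Peters and J.~Steenbrink.
\emph{Mixed Hodge Structures}.
Springer, 2008.

\bibitem[PSW08]{PSW}
R.~Pandharipande, J.~Solomon and J.~Walcher.
Disk enumeration on the quintic 3-fold.
\emph{J. Amer. Math. Soc.}, 21(4):1169--1209, 2008.

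\bibitem[Wal07]{Wal}
J.~Walcher.
Opening mirror symmetry on the quintic.
\emph{Commun. Math. Phys.}, 276(3):671--689, 2007.

\end{thebibliography}

\end{document}
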